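\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\def\Lip{\mathop{\mathbf{Lip}}\nolimits}

\title{An elementary proof of Markov type $2$\\ for Alexandrov spaces of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ohta's theorem that nonnegatively curved Alexandrov spaces have Markov type $2$.
It starts from the midpoint inequality defining these spaces and uses no result of Alexandrov geometry.
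It also lowers the constant $1+\sqrt{2}$ to $1+1/\sqrt{2}$,
and yields the optimal constant $1$ in Ball's resolvent formulation.
\end{abstract}

\section{Introduction}\label{sc:int}

The purpose of this note is to derive Markov type $2$ directly from the definition of nonnegative curvature.

A metric space has Markov type $2$ if the mean square displacement of stationary reversible Markov chains in it
grows at most linearly in time, with a uniform constant.
Ball \cite{B} introduced this property in order to extend Lipschitz maps, and verified it for Hilbert spaces.
Naor, Peres, Schramm and Sheffield \cite{NPSS} added $2$-uniformly smooth Banach spaces, trees and hyperbolic groups.
Ohta \cite[Theorem 4.2]{O} then showed that every Alexandrov space of nonnegative curvature satisfies
the Markov type inequality \eqref{eq:M2} below with $K=1+\sqrt{2}$.
His published argument includes a simplification due to Naor and Peres.
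Andoni, Naor and Neiman \cite{ANN} refined it to obtain $K=2.08\ldots$, the best earlier bound known to us.

These proofs have three steps.
First, one quotes the Lang--Schroeder--Sturm inequality (\cite{LS}, \cite{S1}), which carries all the geometry.
Its usual proof introduces angles and the tangent cone, transfers the problem to the cone by angle monotonicity,
and repeatedly constructs approximate sums of tangent vectors by a blow-up argument
(see \cite[Section 3]{Y} for an account).
Second, one deduces that doubling the time at most doubles the mean square displacement.
Third, an induction over dyadic intervals, with a suitably tuned constant, handles the times which are not powers of $2$.

We keep the second step, which is a one-line computation of Ohta, and replace the other two.
For the first, we move a point a short way toward each of the given points in turn
and add up the comparison inequalities along these moves.
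The sum telescopes to the Lang--Schroeder--Sturm inequality, so that angles and tangent cones are not needed.
For the third, we slow the chain down so that a power of $2$ of lazy steps makes the required number of moves on average.
The error is then the variance of a binomial distribution.
This proves Ohta's theorem with $K=1+1/\sqrt{2}=1.70\ldots$ (Theorem \ref{th:main}).
The same estimate shows that the constant $M_2(X)$, as defined in \cite{O}, equals $1$ (Corollary \ref{cr:one}).

Our moving points are weighted inductive means.
Such means are familiar from Sturm's law of large numbers in nonpositively curved spaces \cite{S2};
see \cite{OPa} for related iterations under either curvature bound.
Combining points two at a time is also the idea of the tangent cone proof, and lazy chains are a standard device.
To our knowledge, the telescoping proof and the present use of laziness are new.

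Section \ref{sc:Mark} fixes the notation for Markov type.
The geometric half of the proof is in Section \ref{sc:Alex}, and the probabilistic half is in Section \ref{sc:thm}.
Section \ref{sc:rem} contains two remarks on the constants.

\section{Markov type}\label{sc:Mark}

Let $(X,d)$ be a metric space, and take points $\{x_i\}_{i=1}^N \subset X$ and a probability vector $\{\pi_i\}_{i=1}^N$.
We call a matrix $A=(a_{ij})_{i,j=1}^N$ {\it reversible} if
\[ a_{ij} \ge 0, \qquad \sum_{k=1}^N a_{ik}=1, \qquad \pi_i a_{ij}=\pi_j a_{ji} \]
for all $i,j$.
The identity matrix $I$ is reversible, and so are powers and convex combinations of reversible matrices.
For any $N \times N$ matrix $B=(b_{ij})$, put
\[ \cE(B):=\sum_{i,j=1}^N \pi_i b_{ij} d(x_i,x_j)^2. \]
Note that $\cE$ is linear and $\cE(I)=0$.
If $A$ is reversible, then the Markov chain $\{M_k\}_{k \ge 0}$ with initial law $\pi$ and transition matrix $A$ is stationary,
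and $Z_k:=x_{M_k}$ satisfies $\E[d(Z_k,Z_{k+l})^2]=\cE(A^l)$ for all $k,l \ge 0$.

\begin{definition}[Markov type, \cite{B}; we follow {\cite[Definition 2.2]{O}}]
We say that $(X,d)$ has {\it Markov type $2$} if, for some $K \ge 1$, the inequality
\begin{equation}\label{eq:M1}
(1-\alpha)\cE(C) \le K^2 \alpha \cE(A), \qquad C:=(1-\alpha)(I-\alpha A)^{-1},
\end{equation}
holds for every $\alpha \in (0,1)$ and every choice of $N$, $\{x_i\}$, $\{\pi_i\}$ and reversible $A$.
We write $M_2(X)$ for the least such $K$.
\end{definition}

The other common formulation asks that, for the same data and all $l \in \N$,
\begin{equation}\label{eq:M2}
\cE(A^l) \le K^2 l\, \cE(A).
\end{equation}
This implies \eqref{eq:M1} with the same $K$, because $C=(1-\alpha)\sum_{l \ge 0}\alpha^l A^l$
and $(1-\alpha)^2\sum_{l \ge 0} l\alpha^l=\alpha$.

\section{Alexandrov spaces of nonnegative curvature}\label{sc:Alex}

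A {\it minimal geodesic} is a curve $\gamma:[0,1] \lra X$ with $d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$ for all $s,t$.
The space $X$ is {\it geodesic} if any two of its points are joined by such a curve.

\begin{definition}
An {\it Alexandrov space of nonnegative curvature} is a geodesic space $(X,d)$ in which
\begin{equation}\label{eq:mid}
d\big( u,\gamma(1/2) \big)^2 \ge \frac{1}{2}d(u,y)^2+\frac{1}{2}d(u,z)^2-\frac{1}{4}d(y,z)^2
\end{equation}
whenever $u,y,z \in X$ and $\gamma$ is a minimal geodesic from $y$ to $z$.
\end{definition}

We assume neither completeness nor local compactness.
Applied to the subsegments of $\gamma$, the inequality \eqref{eq:mid} says that the continuous function
$t \mapsto d(u,\gamma(t))^2-t^2d(y,z)^2$ is midpoint concave.
It is therefore concave, and for $t \in [0,1]$ we get
\begin{equation}\label{eq:t}
d\big( u,\gamma(t) \big)^2 \ge (1-t)d(u,y)^2+t\,d(u,z)^2-t(1-t)d(y,z)^2.
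\end{equation}

The next statement is the Lang--Schroeder--Sturm inequality (\cite[Proposition 3.2]{LS}, \cite[Theorem 1.4]{S1}).
We prove it from \eqref{eq:t} alone.

\begin{proposition}\label{pr:LSS}
Let $(X,d)$ be an Alexandrov space of nonnegative curvature.
For $y,x_1,\ldots,x_N \in X$ and $\lambda_1,\ldots,\lambda_N \ge 0$ with $\sum_i \lambda_i=1$, we have
\begin{equation}\label{eq:LSS}
\sum_{i,j=1}^N \lambda_i \lambda_j d(x_i,x_j)^2 \le 2\sum_{j=1}^N \lambda_j d(y,x_j)^2.
\end{equation}
\end{proposition}

The idea is to place a large mass $s$ at $y$ and let it absorb the masses $\lambda_j$ at $x_j$ one by one,
moving each time to the center of the two masses.

\begin{proof}
Fix $s>0$, and put $s_0:=s$, $s_j:=s+\lambda_1+\cdots+\lambda_j$ and $y_0:=y$.
Let $y_j$ be the point with parameter $\lambda_j/s_j$ on a minimal geodesic from $y_{j-1}$ to $x_j$.
Multiplying \eqref{eq:t} by $s_j$ gives, for every $u \in X$,
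\[ s_j d(u,y_j)^2-s_{j-1}d(u,y_{j-1})^2 \ge \lambda_j d(u,x_j)^2-c_j, \qquad
 c_j:=\frac{\lambda_j s_{j-1}}{s_j}d(y_{j-1},x_j)^2. \]
The sum over $j=i,\ldots,N$ telescopes to
\begin{equation}\label{eq:tel}
(s+1)d(u,y_N)^2 \ge s_{i-1}d(u,y_{i-1})^2+\sum_{j=i}^N \{ \lambda_j d(u,x_j)^2-c_j \}.
\end{equation}
Set $c:=\sum_j c_j$.
Taking $i=1$ and $u=y_N$ in \eqref{eq:tel} shows that $c \ge \sum_j \lambda_j d(x_j,y_N)^2$.
Next take $u=x_i$ in \eqref{eq:tel}, multiply by $\lambda_i$ and sum over $i$.
Since $\lambda_i s_{i-1}d(x_i,y_{i-1})^2=s_ic_i$ and $\sum_{i=1}^j\lambda_i=s_j-s$, we find
\[ (s+1)c \ge (s+1)\sum_i \lambda_i d(x_i,y_N)^2
 \ge \sum_i s_ic_i+\sum_{i<j}\lambda_i\lambda_j d(x_i,x_j)^2-\sum_j (s_j-s)c_j. \]
The first and last sums on the right contribute $sc$ together.
Hence
\[ \sum_{i<j}\lambda_i\lambda_j d(x_i,x_j)^2 \le c \le \sum_j \lambda_j d(y_{j-1},x_j)^2. \]
Let $s \to \infty$.
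As $d(y_{j-1},y_j) \le d(y_{j-1},x_j)/s$, we see successively that $y_1,\ldots,y_N$ tend to $y$,
and \eqref{eq:LSS} follows.
\end{proof}

\section{Markov type of Alexandrov spaces}\label{sc:thm}

In this section $(X,d)$ is an Alexandrov space of nonnegative curvature, $A$ is a reversible matrix,
and $\{x_i\}$, $\{\pi_i\}$, $\cE$ and $\{Z_k\}$ are as in Section \ref{sc:Mark}.
We first apply the computation of \cite[Lemma 4.1]{O} to a lazy version of $A$.

\begin{lemma}\label{lm:lazy}
If $p \in [0,1]$ and $m \in \{1,2,4,8,\ldots\}$, then
\[ \cE\big( \{(1-p)I+pA\}^m \big) \le mp\, \cE(A). \]
\end{lemma}

\begin{proof}
For any reversible $B=(b_{ij})$, the inequality \eqref{eq:LSS} with $y=x_k$ and $\lambda_i=b_{ki}$ gives
\[ \cE(B^2)=\sum_k \pi_k \sum_{i,j} b_{ki}b_{kj}d(x_i,x_j)^2
 \le 2\sum_k \pi_k \sum_j b_{kj}d(x_k,x_j)^2=2\cE(B). \]
Thus $\cE(B^m) \le m\cE(B)$.
For $B=(1-p)I+pA$ we have $\cE(B)=p\,\cE(A)$.
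\end{proof}

\begin{theorem}\label{th:main}
Every Alexandrov space of nonnegative curvature satisfies \eqref{eq:M2} with $K=1+1/\sqrt{2}$.
In particular, it has Markov type $2$.
\end{theorem}

\begin{proof}
Given $l \in \N$, let $m$ be the power of $2$ with $l \le m<2l$, and put $p:=l/m$.
Let $T$ be a binomial random variable with parameters $m$ and $p$, independent of the chain.
Its mean is $l$ and its variance is $l(1-p) \le l/2$.
By the binomial theorem and Lemma \ref{lm:lazy},
\[ \E[d(Z_0,Z_T)^2]=\cE\big( \{(1-p)I+pA\}^m \big) \le l\,\cE(A). \]
The triangle inequality in $X$ and in $L^2$ gives $\E[d(Z_k,Z_l)^2] \le (k-l)^2\cE(A)$ for each $k \ge 0$, so that
\[ \E[d(Z_T,Z_l)^2] \le \E[(T-l)^2]\,\cE(A) \le \frac{l}{2}\,\cE(A). \]
Using the triangle inequality once more, we conclude that
\[ \sqrt{\cE(A^l)}=\E[d(Z_0,Z_l)^2]^{1/2} \le \bigg( 1+\frac{1}{\sqrt{2}} \bigg) \sqrt{l\,\cE(A)}. \qedhere \]
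\end{proof}

This contains both assertions of \cite[Theorem 4.2]{O}.
In \eqref{eq:M1} the time is already random, and there Lemma \ref{lm:lazy} gives the optimal constant.

\begin{corollary}\label{cr:one}
Every Alexandrov space $(X,d)$ of nonnegative curvature has $M_2(X)=1$.
\end{corollary}

\begin{proof}
For $t \ge 0$, take $p=t/m$ in Lemma \ref{lm:lazy} and let $m \to \infty$ to obtain $\cE(e^{t(A-I)}) \le t\,\cE(A)$.
With $\tau:=\alpha/(1-\alpha)$, we have
\[ C=\{ I-\tau(A-I) \}^{-1}=\int_0^{\infty} e^{-r}e^{r\tau(A-I)}\,dr, \]
where the integral converges because the matrices $e^{t(A-I)}$ are stochastic.
Therefore $\cE(C) \le \tau\cE(A)\int_0^{\infty}re^{-r}\,dr=\tau\cE(A)$, which is \eqref{eq:M1} with $K=1$.
\end{proof}

Recall that a Banach space $V$ is {\it $2$-uniformly convex} with constant $L \ge 1$ if
\[ \bigg\| \frac{v+w}{2} \bigg\|^2 \le \frac{1}{2}\|v\|^2+\frac{1}{2}\|w\|^2-\frac{1}{4L^2}\|v-w\|^2 \]
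for all $v,w \in V$.
By Ball's extension theorem (\cite[Theorems 1.7, 4.1]{B}, in the form stated in \cite[Theorem 2.6]{O}),
a Lipschitz map into such a $V$ from a subset of a space $X$ of Markov type $2$ extends to $X$
with its Lipschitz constant $\Lip$ multiplied by at most $6M_2(X)L$.
We can thus drop the factor $1+\sqrt{2}$ from the corresponding bound in \cite[Corollary 4.5]{O}.

\begin{corollary}
Let $Y$ be a subset of an Alexandrov space $X$ of nonnegative curvature,
and let $V$ be a $2$-uniformly convex Banach space with constant $L$.
Then every Lipschitz map $f:Y \lra V$ has an extension $\tilde{f}:X \lra V$ with $\Lip(\tilde{f}) \le 6L\Lip(f)$.
\end{corollary}

\section{Additional remarks}\label{sc:rem}

Ohta and Pichot \cite{OPi} proved that a geodesic space satisfying \eqref{eq:M2} with $K=1$ is nonnegatively curved.
The converse was suggested in \cite{ANN}.
Zolotov (\cite{Z1}, \cite{Z2}) confirmed it for several classes, including compact flat manifolds and round spheres.
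We do not settle that question, but we record two related facts.

First, the constant in \eqref{eq:M2} tends to $1$ as $l \to \infty$, uniformly over all nonnegatively curved spaces and all chains.
Indeed, with $K=1+1/\sqrt{2}$, Theorem \ref{th:main} improves the error term in its own proof to
\[ \E[d(Z_T,Z_l)^2] \le K^2\,\E[|T-l|]\,\cE(A) \le K^2\sqrt{l/2}\,\cE(A). \]
Consequently $\cE(A^l) \le \{ 1+K(2l)^{-1/4} \}^2\, l\,\cE(A)$.

Second, for the formulation \eqref{eq:M1} the constant $1$ does characterize nonnegative curvature.
The ``if'' part below adapts the arguments of \cite{OPi} and \cite{S1}.

\begin{proposition}
A geodesic space $(X,d)$ is an Alexandrov space of nonnegative curvature if and only if $M_2(X)=1$.
\end{proposition}

\begin{proof}
The ``only if'' part is Corollary \ref{cr:one}.
Suppose that $M_2(X)=1$.
As $\alpha \to 0$,
\[ 0 \ge (1-\alpha)\cE(C)-\alpha\cE(A)=\alpha^2\{ \cE(A^2)-2\cE(A) \}+O(\alpha^3), \]
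so $\cE(A^2) \le 2\cE(A)$ for every reversible $A$.
Given the data of \eqref{eq:LSS}, write $D$ for its left-hand side and $2F$ for its right-hand side.
Add a state $0$ with $x_0:=y$.
For $\ve \in (0,1)$ and $1 \le i \le N$, put
\[ \pi_0:=\frac{\ve}{1+\ve}, \quad \pi_i:=\frac{\lambda_i}{1+\ve}, \quad
 a_{0i}:=\lambda_i, \quad a_{i0}:=\ve, \quad a_{ii}:=1-\ve, \]
and let the other entries of $A$ be zero.
Then $A$ is reversible, $\cE(A)=2\pi_0F$ and $\cE(A^2)=\pi_0\{ D+2(1-\ve)F \}$.
Hence $D \le 2(1+\ve)F$, and letting $\ve \to 0$ shows that $X$ satisfies \eqref{eq:LSS}.

Now let $u,y,z$ and $\gamma$ be as in \eqref{eq:mid}, and let $\delta \in (0,1)$.
Apply \eqref{eq:LSS} with base point $\gamma(1/2)$ to the points $u,y,z$ with weights $\delta,(1-\delta)/2,(1-\delta)/2$.
After rearranging and dividing by $2\delta$, we obtain
\[ (1-\delta)\bigg\{ \frac{1}{2}d(u,y)^2+\frac{1}{2}d(u,z)^2-\frac{1}{4}d(y,z)^2 \bigg\}
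 \le d\big( u,\gamma(1/2) \big)^2. \]
Letting $\delta \to 0$ gives \eqref{eq:mid}.
\end{proof}

\end{document}
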